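\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\jj}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PV}{\mathrm{P.V.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Harnack inequalities for odd solutions]{Harnack inequalities for odd solutions \\ of nonlocal equations: \\ an elementary approach via flattened kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

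\begin{abstract}
We give short proofs of two Harnack inequalities for antisymmetric solutions: that of Dipierro, Thompson and Valdinoci for the fractional Laplacian with a bounded potential, and its extension to radial kernels by Dipierro, Kwa\'snicki, Thompson and Valdinoci.

Both proofs begin by making the kernel constant in a small ball. For the fractional Laplacian it then suffices to evaluate the equation at two points, with no change of dimension and no appeal to a known Harnack inequality. For general kernels, one integral over a sphere replaces the Fourier analysis.
\end{abstract}

\maketitle

\section{Introduction}

The Harnack inequality says that a nonnegative solution of an elliptic equation cannot be large at one point and small at a nearby one. For a nonlocal equation the solution has to be nonnegative in the whole space, or else a remainder term appears, see~\cite{Kas}. This excludes the functions produced by the method of moving planes, which are odd with respect to a hyperplane and call for their own maximum principles, see e.g.~\cite{JW}.

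Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $x_*=(-x_1,x')$. A function $u$ is \emph{antisymmetric} if $u(x_*)=-u(x)$, and a set is \emph{symmetric} if it is invariant under $x\mapsto x_*$. We let $H=\{x_1>0\}$ and, for $E\subset\R^n$, we put $E_+=E\cap H$ and $E_0=E\cap\{x_1\ne0\}$. The following result is due to Dipierro, Thompson and Valdinoci~\cite{DTV}, see also~\cite[Theorem~1.1]{DKTV}.

\begin{theorem}\label{thm:frac}
Let $s\in(0,1)$ and $\delta>0$, let $\Omega\subset\R^n$ be open and symmetric,\footnote{Symmetry is assumed in~\cite{DTV} and is tacit in~\cite{DKTV}: if $\Omega\subset\{x_1<0\}$, no equation is imposed at all. For an arbitrary open $\Omega$, both theorems give the estimate on $K_+$. Just apply them to the symmetric open set $\{x:(|x_1|,x')\in\Omega\}$ and to $K\cap\overline H$.} and let $c$ be a bounded Borel function on $\Omega$. Assume that $u:\R^n\to\R$ is antisymmetric, nonnegative in $H$ and locally $C^{2s+\delta}$ in $\Omega$, that
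\begin{equation}\label{eq:norm}
 \|u\|:=\int_H\frac{y_1\,|u(y)|}{(1+|y|)^{n+2+2s}}\,dy<+\infty,
\end{equation}
and that $(-\Delta)^su+cu=0$ in $\Omega_+$. Then, for each compact $K\subset\Omega$,
\begin{equation}\label{eq:harnack}
 \sup_{x\in K_0}\frac{u(x)}{x_1}\le C\inf_{x\in K_0}\frac{u(x)}{x_1},
\end{equation}
where $C$ depends only on $n$, $s$, $K$, $\Omega$ and $\|c\|_{L^\infty(\Omega_+)}$.
\end{theorem}

We know of two proofs. The one in~\cite{DTV} establishes a weak Harnack inequality and a local boundedness estimate, first away from the hyperplane and then close to it, and joins the four results by a covering argument. The one by Dipierro, Kwa\'snicki, Thompson and Valdinoci~\cite{DKTV} uses Bochner's relation and an approximation in weighted spaces to turn $u/x_1$ into a weak solution in $\R^{n+2}$, and then quotes the interior Harnack inequality for fractional Schr\"odinger operators. When $c=0$ one can also use the Poisson kernel of a ball or the extension problem, see the appendices of~\cite{DTV}. A concise proof of a lower bound for $u/x_1$, based on an explicit barrier, was recently given in~\cite{DPTV}.

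Here we prove Theorem~\ref{thm:frac} directly in $\R^n$, using only calculus. We fix one cutoff function $\eta$, touch $u$ from below with a multiple of $x_1\eta$ and from above with a multiple of $x_1\eta^{-n-2}$, and read the equation at the two contact points. Points close to the hyperplane need no separate treatment, and there is no iteration or covering. What makes the upper bound work is to \emph{flatten} the kernel near the origin instead of cutting it off.\medskip

The same device handles the general operators of~\cite{DKTV}. These have the form
\begin{equation}\label{eq:L}
 L_mf(x)=\PV\int_{\R^m}\bigl(f(x)-f(x+z)\bigr)\jj_m(|z|)\,dz,
\end{equation}
where $\min\{1,|z|^2\}\,\jj_m(|z|)$ is integrable on $\R^m$. No sign is imposed on $\jj_m$. For $E\subset\R^n$, we write
\[
 \tilde E=\{(x_1\omega,x'):x\in E,\ \omega\in\sph^2\}\subset\R^3\times\R^{n-1}=\R^{n+2}.
\]
The next statement is~\cite[Theorem~1.2]{DKTV}.

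\begin{theorem}\label{thm:gen}
Let $L_n$ and $L_{n+2}$ be operators of the form~\eqref{eq:L}, with $\jj_n$ differentiable and
\begin{equation}\label{eq:kernels}
 \jj_{n+2}(t)=-\frac{\jj_n'(t)}{2\pi t}.
\end{equation}
Let $\Omega$, $K$ and $c$ be as in Theorem~\ref{thm:frac}. Assume that $u:\R^n\to\R$ is antisymmetric, nonnegative in $H$ and $C^2$ in $\Omega$, that $u/x_1\in L^\infty(\R^n)$, and that $L_nu+cu=0$ in $\Omega_+$.

If $L_{n+2}$ satisfies the Harnack inequality for $(\tilde K,\tilde\Omega,\|c\|_{L^\infty(\Omega_+)})$ with constant $C$, then~\eqref{eq:harnack} holds with the same $C$.
\end{theorem}

The hypothesis on $L_{n+2}$ is made precise in Definition~\ref{def:harnack} and compared with its wording in~\cite{DKTV} in Remark~\ref{rem:def}. As in~\cite{DKTV}, we prove Theorem~\ref{thm:gen} by lifting $u/x_1$ to $\R^{n+2}$. However, we need neither the Fourier transform, nor Bessel functions, nor any approximation of $u$ by Schwartz functions.

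Several ingredients are borrowed. The norm~\eqref{eq:norm} and the estimates of the reflected kernel come from~\cite{DTV}. Touching from below is the argument of~\cite{RS,DTV}, run here with a global cutoff. Touching from above with a barrier that blows up goes back to Caffarelli and Silvestre~\cite{CS09,CS11}; they continue with a weak Harnack estimate near the contact point, a step that we avoid. The relation~\eqref{eq:kernels} appears in the work of Kulczycki and Ryznar~\cite{KR}. For power kernels, the spherical integral~\eqref{eq:sphere} is recorded in~\cite[Remark~4.2]{DKTV} as an alternative to Bochner's relation for Schwartz functions. Our observation is that, after flattening, it applies to every kernel and to the solution itself, and so gives the weak equation at once.\medskip

Section~\ref{sec:heur} explains the idea and Section~\ref{sec:flat} sets up the decomposition of the operator. Theorems~\ref{thm:frac} and~\ref{thm:gen} are proved, independently of each other, in Sections~\ref{sec:frac} and~\ref{sec:gen}. Section~\ref{sec:add} records what the argument gives for supersolutions and subsolutions.

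\section{Flattening instead of cutting: a heuristic discussion}\label{sec:heur}

Suppose that a function $f\ge0$ is almost maximal at $a$ in the ball $B_r(a)$. Then the jumps shorter than $r$ give an almost nonnegative contribution to $(-\Delta)^sf(a)$. The longer ones give a multiple of $r^{-2s}f(a)$, minus a weighted integral of $f$. For small $r$ the coefficient $r^{-2s}$ beats any bounded potential, and so the equation bounds $f(a)$ by that integral.

For an antisymmetric function we must also gain a factor $a_1$, from the cancellation between $y$ and $y_*$. A sharp cut at $|z|=r$ spoils this, because the remaining kernel has a jump. If instead we replace $\jj_n$ on $(0,r)$ by the constant $\jj_n(r)$, the remaining kernel is Lipschitz and the part removed is still nonincreasing. Moreover, by~\eqref{eq:kernels}, flattening $\jj_n$ is the same as cutting $\jj_{n+2}$ sharply. This is why one decomposition serves both theorems.

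\section{The flattened kernel and its consequences}\label{sec:flat}

\subsection{Notation}
Let $\jj_n$ and $\jj_{n+2}$ be as in Theorem~\ref{thm:gen}; this includes the fractional Laplacian. For $r\ge0$ we set
\[
 F_r(t)=\jj_n(\max\{t,r\}),\qquad G_r=\jj_n-F_r,\qquad \kappa_r=\jj_{n+2}\,\chi_{(r,\infty)}.
\]
Thus $G_r=0$ on $[r,\infty)$. The integrability conditions imply that $\jj_n'$ is integrable on each half-line $(t,\infty)$ with $t>0$, and that $\jj_n$ tends to zero at infinity. Hence
\begin{equation}\label{eq:F}
 F_r(t)=2\pi\int_t^\infty\kappa_r(\tau)\,\tau\,d\tau
\end{equation}
and, for distinct $x,y\in H$,
\begin{equation}\label{eq:J}
 J_r(x,y):=F_r(|x-y|)-F_r(|x_*-y|)=2\pi\int_{|x-y|}^{|x_*-y|}\kappa_r(\tau)\,\tau\,d\tau .
\end{equation}
For $r>0$ we also write
\[
 A_r=\int_{\R^n}F_r(|z|)\,dz,\qquad S_rf(x)=\PV\int_{B_r}\bigl(f(x)-f(x+z)\bigr)G_r(|z|)\,dz .
\]

\subsection{Splitting the operator}
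Let $u$ be antisymmetric, with the regularity required in either theorem, and let $x\in H$ and $\overline{B_r(x)}\subset\Omega$. Writing $\jj_n=G_r+F_r$ and pairing $y$ with $y_*$ gives
\begin{equation}\label{eq:split}
 L_nu(x)=S_ru(x)+A_ru(x)-\int_HJ_r(x,y)\,u(y)\,dy .
\end{equation}
For bounded $u$ this is immediate. The functions in our theorems may grow too fast for~\eqref{eq:L} to converge absolutely at infinity, and the pairing is then part of the definition, as in~\cite[Definition~1.2]{DTV} and~\cite{DKTV}. Namely,
\[
 L_nu(x)=L_n(u\chi_D)(x)-\int_{H\setminus D}J_0(x,y)\,u(y)\,dy
\]
for any symmetric neighbourhood $D\Subset\Omega$ of $x$. Taking $D=B_r(x)\cup B_r(x_*)$, so that $J_0(x,\cdot)=J_r(x,\cdot)$ on $H\setminus D$, we get~\eqref{eq:split} again. The integral over $H$ converges absolutely, by~\eqref{eq:Jbounds} for Theorem~\ref{thm:frac} and by Lemma~\ref{lem:lift} for Theorem~\ref{thm:gen}.

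When $\jj_n$ is nonincreasing, $G_r$ is nonnegative and nonincreasing. Therefore $S_r$ obeys the usual antisymmetric maximum principle:

\begin{lemma}\label{lem:touch}
Let $\jj_n$ be nonincreasing and $a\in H$. Let $w$ be a bounded antisymmetric function on $B_r(a)\cup B_r(a_*)$, with $w\ge0$ in $B_r(a)\cap H$ and $w(a)=0$. Then $S_rw(a)\le0$.
\end{lemma}

\begin{proof}
The function $w(y)G_r(|a-y|)$ is bounded near $a_*$, so in the principal value we may remove equal balls around $a$ and $a_*$. Pairing $y$ with $y_*$, we find that
\[
 S_rw(a)=-\int_{B_r(a)\cap H}\bigl(G_r(|a-y|)-G_r(|a_*-y|)\bigr)\,w(y)\,dy\le0,
\]
since $|a-y|\le|a_*-y|$ for $y\in H$.
\end{proof}

\section{The fractional Laplacian}\label{sec:frac}

\subsection{Notation}
Here $\jj_n(t)=t^{-n-2s}$, so that $L=L_n$ is a positive multiple of $(-\Delta)^s$ and $A_r=A_1r^{-2s}$. We fix $M\ge0$ and a function $\eta\in C_c^\infty(\Omega)$, even in $x_1$, with $0\le\eta\le1$ and $\eta=1$ on $K$. We assume that $K_0\neq\varnothing$. The letter $C$ denotes positive constants depending only on $n$, $s$, $\eta$ and $M$.

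In~\eqref{eq:J} we now have $2\pi\kappa_r(\tau)=(n+2s)\tau^{-n-2-2s}\chi_{(r,\infty)}(\tau)$, while the interval of integration has mass $2x_1y_1$ for the measure $\tau\,d\tau$. If $x\in(\supp\eta)_+$, $y\in H$ and $0<r\le1$, then $|x_*-y|\le C(1+|y|)$ and $\max\{r,|x-y|\}\ge r(1+|y|)/C$. Consequently,
\begin{equation}\label{eq:Jbounds}
 J_0(x,y)\ge\frac{x_1y_1}{C\,(1+|y|)^{n+2+2s}},\qquad
 0\le J_r(x,y)\le\frac{C\,x_1y_1}{\bigl(r\,(1+|y|)\bigr)^{n+2+2s}} .
\end{equation}

We use $\sigma(x)=\sgn x_1$ to keep the contact points off the hyperplane. Since $\sigma$ attains its maximum at every point of $H$, we have $L\sigma\ge0$ and $S_r\sigma\ge0$ in $H$.

\subsection{Two contact points and the Harnack inequality}
In the next two lemmas, $u$ is antisymmetric and locally $C^{2s+\delta}$ in $\Omega$, with $\|u\|<+\infty$.

\begin{lemma}\label{lem:lower}
If $u\ge0$ in $H$ and $Lu\ge-Mu$ in $\Omega_+$, then $\|u\|\le C\,u(x)/x_1$ for all $x\in K_0$.
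\end{lemma}

\begin{proof}
Let $\eps>0$. The function $x_1\eta/(u+\eps)$ is continuous and compactly supported in $\overline H$, and it vanishes on $\partial H$. So it attains a positive maximum $1/t$ at some $a\in(\supp\eta)_+$. Then
\[
 w=u+\eps\sigma-t\,x_1\eta
\]
is antisymmetric, nonnegative in $H$ and zero at $a$. In particular $u(a)\le ta_1$.

The function $L(x_1\eta)$ is antisymmetric and its derivative $L\partial_1(x_1\eta)$ is bounded, so $L(x_1\eta)(a)\le Ca_1$. By~\eqref{eq:split} and Lemma~\ref{lem:touch}, for all small $r$,
\begin{equation}\label{eq:below}
 \int_HJ_r(a,y)\,w(y)\,dy\le-Lw(a)\le Mu(a)+tL(x_1\eta)(a)\le Cta_1 .
\end{equation}
As $r\downarrow0$ we have $J_r\uparrow J_0$, and so~\eqref{eq:Jbounds} gives $\|w\|\le Ct$. Since $0\le u\le w+tx_1\eta$ in $H$, it follows that $\|u\|\le Ct$. Finally, $t\le(u(x)+\eps)/x_1$ at every $x\in H$ with $\eta(x)=1$. We let $\eps\to0$ and recall that $u/x_1$ and $\eta$ are even in $x_1$.
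\end{proof}

\begin{lemma}\label{lem:upper}
If $Lu\le M|u|$ in $\Omega_+$, then $u(x)/x_1\le C\|u\|$ for all $x\in K_0$.
\end{lemma}

\begin{proof}
Let $p=n+2$, $\eps>0$ and
\[
 t=\sup_{x\in H}\ \eta(x)^p\,\frac{u(x)-\eps}{x_1}.
\]
It suffices to show that $t\le C\|u\|$ and to let $\eps\to0$, so we may assume that $t>0$. As $u$ is continuous in $\Omega$ and vanishes on $\partial H$, the set $\{u\ge\eps\}\cap(\supp\eta)_+$ is compact. Hence the supremum is attained at some $a\in H$. Put
\[
 f=\eta^{-p},\qquad d=\eta(a)\in(0,1],\qquad r=\theta d,
\]
where $\theta\in(0,1]$ will be chosen below and satisfies $\theta\|\nabla\eta\|_{L^\infty}\le1/2$. Until that choice, $C$ does not depend on $\theta$. Note that $\eta\ge d/2$ on $\overline{B_r(a)}$, so this ball lies in $\Omega$, and that $0<ta_1d^{-p}\le u(a)$.

Lemma~\ref{lem:touch} applies to $w=t\,x_1f+\eps\sigma-u$. Since $S_r\sigma(a)\ge0$, it gives
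\begin{equation}\label{eq:compare}
 S_ru(a)\ge t\,S_r(x_1f)(a).
\end{equation}
To estimate the right-hand side, we pair $z$ with $z_*$ and write
\[
 S_r(x_1f)(a)=a_1S_rf(a)-\frac12\int_{B_r}z_1\bigl(f(a+z)-f(a+z_*)\bigr)G_r(|z|)\,dz .
\]
For $z\in B_r$, Taylor's formula gives $|2f(a)-f(a+z)-f(a-z)|\le Cd^{-p-2}|z|^2$. Also, $\eta$ is even in $x_1$, so $|\partial_1\eta|\le C|x_1|$ and $\eta$ is a Lipschitz function of $x_1^2$. Thus
\[
 |f(a+z)-f(a+z_*)|\le Cd^{-p-1}\bigl|(a_1+z_1)^2-(a_1-z_1)^2\bigr|\le Cd^{-p-2}a_1|z| .
\]
As $\int_{B_r}|z|^2G_r(|z|)\,dz\le Cr^{2-2s}$, we deduce from~\eqref{eq:compare} that
\[
 S_ru(a)\ge-C\,t\,a_1d^{-p-2}r^{2-2s}\ge-C\theta^2r^{-2s}u(a).
\]
We insert this and~\eqref{eq:Jbounds} into~\eqref{eq:split} and multiply by $r^{2s}\le\theta^{2s}$. The result is
\begin{equation}\label{eq:above}
 M\theta^{2s}u(a)\ge r^{2s}Lu(a)\ge(A_1-C\theta^2)\,u(a)-Cr^{-p}a_1\|u\| .
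\end{equation}
Now fix $\theta$ so small that $C\theta^2+M\theta^{2s}\le A_1/2$. Then $u(a)\le Cd^{-p}a_1\|u\|$, and therefore $t\le d^pu(a)/a_1\le C\|u\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
The equation gives $|Lu|\le Mu$ almost everywhere in $\Omega_+$, where $M$ is $\|c\|_{L^\infty(\Omega_+)}$ divided by the normalizing constant of $(-\Delta)^s$. This holds everywhere in $\Omega_+$, because $Lu$ is continuous there by~\eqref{eq:split} and dominated convergence. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now yield
\[
 \sup_{x\in K_0}\frac{u(x)}{x_1}\le C\|u\|\le C^2\inf_{x\in K_0}\frac{u(x)}{x_1}.\qedhere
\]
\end{proof}

\section{General radial kernels}\label{sec:gen}

We first specify the hypothesis of Theorem~\ref{thm:gen}.

\begin{definition}\label{def:harnack}
Let $U\subset\R^m$ be open, $E\subset U$ compact and $M\ge0$. We say that $L_m$ satisfies the \emph{Harnack inequality} for $(E,U,M)$ with constant $C$ if $\sup_Ev\le C\inf_Ev$ for every nonnegative $v\in L^\infty(\R^m)\cap C(U)$ such that, for some $b$ with $\|b\|_{L^\infty(U)}\le M$,
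\[
 \int_{\R^m}v\,(L_m\phi+b\phi)=0\qquad\text{for all }\phi\in C_c^\infty(U).
\]
\end{definition}

Let $u$ be as in Theorem~\ref{thm:gen}. To $\xi=(X,x')\in\R^3\times\R^{n-1}$ we associate $x=(|X|,x')$, and for $X\ne0$ we set
\[
 v(\xi)=\frac{u(x)}{x_1},\qquad \tilde c(\xi)=c(x).
\]
Then $v$ is bounded and nonnegative. It becomes continuous in $\tilde\Omega$ once we give it the value $\partial_1u(0,x')$ at the points of $\tilde\Omega$ with $X=0$. For $r>0$ the function $\kappa_r(|\cdot|)$ is integrable on $\R^{n+2}$, and we define the truncated operator
\[
 T_rg(\xi)=\int_{\R^{n+2}}\bigl(g(\xi)-g(\zeta)\bigr)\kappa_r(|\xi-\zeta|)\,d\zeta .
\]

\begin{lemma}\label{lem:lift}
If $X\ne0$ and $r>0$, then $J_r(x,\cdot)\,u$ is integrable on $H$ and
\[
 x_1T_rv(\xi)=A_ru(x)-\int_HJ_r(x,y)\,u(y)\,dy .
\]
\end{lemma}

\begin{proof}
Integrating out two variables in polar coordinates and using~\eqref{eq:F}, we get
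\[
 \int_{\R^{n+2}}\kappa_r(|\zeta|)\,d\zeta=\int_{\R^n}2\pi\int_{|z|}^\infty\kappa_r(\tau)\,\tau\,d\tau\,dz=A_r .
\]
This accounts for the first term. For the second, write $\zeta=(y_1\omega,y')$ with $y\in H$ and $\omega\in\sph^2$, so that $v(\zeta)\,d\zeta=y_1u(y)\,d\omega\,dy$. By Archimedes' theorem, the height $h=\omega\cdot X/|X|$ carries $d\omega$ to $2\pi\,dh$ on $[-1,1]$. The distance $\tau=|\xi-\zeta|$ satisfies
\[
 \tau^2=x_1^2+y_1^2-2x_1y_1h+|x'-y'|^2,
\]
so it ranges between $|x-y|$ and $|x_*-y|$, with $\tau\,d\tau=-x_1y_1\,dh$. Hence, by~\eqref{eq:J},
\begin{equation}\label{eq:sphere}
 \int_{\sph^2}\kappa_r(|\xi-\zeta|)\,d\omega=\frac{J_r(x,y)}{x_1y_1}.
\end{equation}
We multiply by $x_1y_1u(y)$, integrate over $H$ and apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\phi\in C_c^\infty(\tilde\Omega)$. By Lemma~\ref{lem:lift} and~\eqref{eq:split}, for small $r$ we have $x_1T_rv(\xi)=L_nu(x)-S_ru(x)$ at all $\xi\in\supp\phi$ with $X\neq0$. The symmetry of the kernel of $T_r$ and the equation for $u$ then give
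\begin{equation}\label{eq:weak}
 \int v\,T_r\phi=\int\phi\,T_rv=-\int\tilde c\,v\,\phi-\int\frac{\phi(\xi)}{|X|}\,S_ru(x)\,d\xi .
\end{equation}
Let $r\to0$. The difference $T_r\phi-L_{n+2}\phi$ tends to zero uniformly and is supported in a fixed compact set. The last integral in~\eqref{eq:weak} also tends to zero. Indeed, $\phi/|X|$ is integrable and, since $G_r(t)=2\pi\int_t^r\jj_{n+2}(\tau)\,\tau\,d\tau$ for $t<r$,
\[
 |S_ru(x)|\le C_1\int_{B_r}|z|^2\,|G_r(|z|)|\,dz\le C_2\int_0^r\tau^{n+3}\,|\jj_{n+2}(\tau)|\,d\tau\longrightarrow0
\]
for $\xi\in\supp\phi$, with $C_1$ and $C_2$ depending only on $n$ and on a local bound for $D^2u$.

Therefore $\int v\,(L_{n+2}\phi+\tilde c\phi)=0$, and the hypothesis gives $\sup_{\tilde K}v\le C\inf_{\tilde K}v$. This implies~\eqref{eq:harnack}, because $v(x_1\omega,x')=u(x)/x_1$ for all $x\in K_0$ and $\omega\in\sph^2$.
\end{proof}

\begin{remark}\label{rem:def}
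In~\cite[Definition~5.3]{DKTV} the Harnack inequality is worded for solutions in $C^2(U)$ and for connected $E$. It is then applied there to the same $v$ and $\tilde K$ as above, although $v$ is only shown to be $C^2$ away from $\{X=0\}$. Definition~\ref{def:harnack} describes that use. The narrower wording can be accommodated as follows.

Let $U'$ be open, with $E\subset U'\Subset U$. A constant that works for $(E,U',M)$ among $C^2$ solutions also works for $(E,U,M)$ in our sense. To see this, take $v$ and $b$ as in Definition~\ref{def:harnack}, and let $v_\eps=v*\rho_\eps$ with $\rho_\eps\ge0$ a standard mollifier. Testing with translates of $\rho_\eps$ gives
\[
 |L_mv_\eps|=|(bv)*\rho_\eps|\le Mv_\eps\qquad\text{in }U'
\]
for small $\eps$. So $v_\eps$ is a smooth, bounded, nonnegative solution of an equation with potential bounded by $M$, and $v_\eps\to v$ uniformly on $E$. Hence, if the Harnack inequality for $L_{n+2}$ is assumed only for $C^2$ solutions, \eqref{eq:harnack} holds with its constant for $(\tilde K,U',\|c\|_{L^\infty(\Omega_+)})$, for any open $U'$ with $\tilde K\subset U'\Subset\tilde\Omega$.

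If it is assumed only for connected $E$, it applies whenever $\tilde K$ lies in one component of $\tilde\Omega$, since $\tilde K$ is then contained in a connected compact subset of $\tilde\Omega$. This is the case if $K$ or $\Omega$ is connected. Theorem~\ref{thm:frac} needs no connectedness.
\end{remark}

\section{Additional results: supersolutions and subsolutions}\label{sec:add}

Each lemma of Section~\ref{sec:frac} uses only one side of the equation, at only one point. The same proofs therefore give one-sided estimates like those of~\cite[Section~6]{DKTV}, in general open sets and for kernels comparable to the fractional one in the following sense.

\begin{theorem}
Assume~\eqref{eq:kernels} and that $\lambda^{-1}\le t^{n+2+2s}\jj_{n+2}(t)\le\lambda$ for all $t>0$. Let $\Omega$, $K$ and $c$ be as in Theorem~\ref{thm:frac}, and let $\mu\ge0$. Let $u$ be antisymmetric and locally $C^{2s+\delta}$ in $\Omega$, with $\|u\|<+\infty$.
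\begin{enumerate}
\item[(a)] If $u\ge0$ in $H$ and $L_nu+cu\ge-\mu x_1$ in $\Omega_+$, then $\|u\|\le C\bigl(\inf_{K_0}u/x_1+\mu\bigr)$.
\item[(b)] If $L_nu+cu\le\mu x_1$ in $\Omega_+$, then $\sup_{K_0}u/x_1\le C\bigl(\|u\|+\mu\bigr)$.
\end{enumerate}
Here $C$ depends only on $n$, $s$, $\lambda$, $K$, $\Omega$ and $\|c\|_{L^\infty(\Omega_+)}$.
\end{theorem}

\begin{proof}
By~\eqref{eq:F}, $\jj_n$ is decreasing and comparable to $t^{-n-2s}$. In particular $r^{2s}A_r$ has a positive lower bound, which takes the place of $A_1$. By~\eqref{eq:J}, the bounds~\eqref{eq:Jbounds} still hold. Nothing else about the kernel was used in Section~\ref{sec:frac}.

The source term adds $\mu a_1$ to the last two members of~\eqref{eq:below}, which gives $\|u\|\le C(t+\mu)$ and proves~(a). It adds $r^{2s}\mu a_1\le r^{-p}\mu a_1$ to the first member of~\eqref{eq:above}, which gives $t\le C(\|u\|+\mu)$ and proves~(b).
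\end{proof}

\begin{thebibliography}{99}

\bibitem{CS09}
L.~Caffarelli and L.~Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 597--638.

\bibitem{CS11}
L.~Caffarelli and L.~Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. (2) \textbf{174} (2011), 1163--1187.

\bibitem{DKTV}
S.~Dipierro, M.~Kwa\'snicki, J.~Thompson and E.~Valdinoci, \emph{The nonlocal Harnack inequality for antisymmetric solutions: an approach via Bochner's relation and harmonic analysis}, arXiv:2411.11272.

\bibitem{DPTV}
S.~Dipierro, G.~Poggesi, J.~Thompson and E.~Valdinoci, \emph{A note on a nonlocal antisymmetric barrier}, arXiv:2611.25972.

\bibitem{DTV}
S.~Dipierro, J.~Thompson and E.~Valdinoci, \emph{On the Harnack inequality for antisymmetric $s$-harmonic functions}, J. Funct. Anal. \textbf{285} (2023), 109917; arXiv:2204.01272.

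\bibitem{JW}
S.~Jarohs and T.~Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. (4) \textbf{195} (2016), 273--291.

\bibitem{Kas}
M.~Kassmann, \emph{A new formulation of Harnack's inequality for nonlocal operators}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 637--640.

\bibitem{KR}
T.~Kulczycki and M.~Ryznar, \emph{Gradient estimates of harmonic functions and transition densities for L\'evy processes}, Trans. Amer. Math. Soc. \textbf{368} (2016), 281--318.

\bibitem{RS}
X.~Ros-Oton and J.~Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. \textbf{51} (2019), 315--331.

\end{thebibliography}

\end{document}
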